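\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\id}{{\rm id}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
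\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\title[Unsuspended $K$-homology]{Unsuspended $K$-homology \\ for stably projectionless $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip5pt

\begin{abstract}
We study deformations of a separable nuclear $C^*$-algebra $A$ to the compact operators, that is, asymptotic morphisms $A\to\Kc$ that preserve norms in the limit.
We prove that their homotopy classes correspond bijectively to the $K$-homology classes of $A$ if and only if $A$ is stably projectionless, provided that the quotients of the ideals with quasi-compact spectrum satisfy the UCT.
Without that proviso, the exact condition is that the tensor product of $A$ with the reduced Toeplitz algebra be quasi-diagonal.
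The bijection holds for the augmentation ideal of every countable torsion-free amenable group, which settles the surjectivity part of a conjecture of Dadarlat.
We also determine which nuclear $C^*$-algebras with UCT quotients have a deformation at all.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Higson \cite{CH90} observed that a deformation of a $C^*$-algebra $A$ to the algebra $\Kc$ of compact operators, such as the Weyl quantization of $C_0(\RR^{2n})$, determines a class in the $K$-homology group $K^0(A)$.
Their $E$-theory shows that, for separable nuclear $A$, every class comes from an asymptotic morphism once both $A$ and $\Kc$ have been suspended.

We ask here when $K^0(A)$ can be described by deformations of $A$ itself.
The study of unsuspension was begun by Dadarlat and Loring \cite{DL94}.
By results of Dadarlat and Pennig \cite{DP17a} and of Gabe \cite{Ga20}, for separable nuclear $A$ the natural map
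$$\kappa\colon[[A,\Kc\otimes B]]\to KK(A,B)$$
is bijective for all separable $B$ if and only if $\Prim(A)$ has no nonempty quasi-compact open subsets.
Such algebras are called connective.
This condition is much stronger than the absence of projections in $\Kc\otimes A$; for instance, it fails for every simple $C^*$-algebra.

Let $\Def(A)\subseteq[[A,\Kc]]$ be the set of homotopy classes that contain a deformation.
Our main result says that projections are the only obstruction:
\emph{the map $\kappa\colon\Def(A)\to K^0(A)$ is bijective if and only if $A$ is stably projectionless} (Theorem~\ref{main}).
Here $A$ is separable and nuclear, and the quotients of its ideals with quasi-compact spectrum are assumed to satisfy the Universal Coefficient Theorem (UCT) of \cite{RS87}.
The last assumption is void for connective algebras, and it holds for all algebras of type~I and all simple algebras with the UCT.
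With no such assumption, we prove that bijectivity is equivalent to quasi-diagonality of $\Tc_0\otimes A$, where $\Tc_0$ is the reduced Toeplitz algebra.
It then follows that $\kappa$ is surjective for every separable unital $B$.

The case that motivated much of the earlier work is that of the kernel $I(G)$ of the trivial representation of $C^*(G)$, for a countable torsion-free amenable group $G$.
Dadarlat \cite{Da14} conjectured that $\kappa\colon[[I(G),\Kc]]\to K^0(I(G))$ is an isomorphism.
This was verified for nilpotent groups \cite{DP17a}, certain wreath products \cite{DPS17} and poly-$\ZZ$ Bieberbach groups \cite{DW20}, in each case by proving connectivity.
Dadarlat and Pennig \cite{DP17b} showed that injectivity fails for the Hantzsche--Wendt group.
To our knowledge, surjectivity has remained open.
We prove that it always holds, and that the whole conjecture becomes true when $[[I(G),\Kc]]$ is replaced by $\Def(I(G))$ (Corollary~\ref{groups}).
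The closest results beyond the connective case are those of Dadarlat \cite{Da14}, Willett \cite{Wi26} and Bunke \cite{Bu26}.
They use formal differences of approximate representations, and the group they identify in general is $K$-homology modulo the closure of zero, or a quotient of it.
Here each element of the full group $K^0$ is represented by a single continuous deformation, unique up to homotopy.

Our focus on quasi-compact open sets follows that of I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB21} for solvable Lie groups.
They map the primitive ideal space continuously and openly onto a line or a half-line, conclude that it has no nonempty quasi-compact open subsets, and obtain finite-dimensional approximations from \cite{Ga20}.
For $\Tc_0\otimes A$, an open map onto $\RR$ is available on the closed subset $\RR\times\Prim(A)$ only.
The quasi-compact open sets therefore do not disappear, but they are confined to the complementary copy of $\Prim(A)$.
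We show that any failure of quasi-diagonality is concentrated on one of these sets, and that there the absence of projections produces a trace which removes it.
The $KK$-contractibility of $\Tc_0\otimes A$ then allows us to join its finite-dimensional approximations into a continuous path.

The plan is the following.
Section~\ref{prelim} collects facts on asymptotic morphisms, absorbing representations and traces.
Section~\ref{qd} contains the quasi-diagonality criterion.
In Section~\ref{classif} we classify the deformations of an algebra without projections, assuming that one deformation exists.
In Section~\ref{existence} we construct that deformation and prove the main result and its application to groups.
Finally, in Section~\ref{general} we allow projections and decide which algebras can be deformed to $\Kc$ (Theorem~\ref{withproj}).

\section{Preliminaries}\label{prelim}

We use \cite{Bl98} for $KK$-theory and $E$-theory, and \cite{BO08} for nuclearity and quasi-diagonality.
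The letters $A$, $B$, $D$, $E$ denote separable $C^*$-algebras.
Representations act on separable Hilbert spaces and may be degenerate.
We write $A^+$ for $A$ with a new unit adjoined, and $\varphi^+$ for the unital extension of a map $\varphi$.
A $*$-homomorphism is \emph{$KK$-trivial} if its $KK$-class is zero.

An ideal $J$ is called \emph{compact} if $\Prim(J)$ is quasi-compact.
For separable $J$ this means that, whenever $J$ is the closed union of an increasing sequence of ideals, it is equal to one of them.

\subsection{Asymptotic morphisms and deformations}
Asymptotic morphisms are indexed by $t\in[1,\infty)$.
Their homotopy classes form an abelian monoid $[[A,\Kc\otimes B]]$.
For nuclear $A$ we have $E(A,B)=KK(A,B)$, so suspension gives an additive map $\kappa\colon[[A,\Kc\otimes B]]\to KK(A,B)$.
By the Choi--Effros theorem, an asymptotic morphism on a nuclear algebra may be assumed to consist of completely positive contractive (cpc) maps.

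\begin{definition}
A \emph{deformation} of $A$ is an asymptotic morphism $\beta_t\colon A\to\Kc$ such that $\lim_{t\to\infty}\|\beta_t(a)\|=\|a\|$ for all $a\in A$.
We denote by $\Def(A)$ the set of classes in $[[A,\Kc]]$ that contain a deformation.
\end{definition}

Thus a deformation amounts to a continuous field over $[1,\infty]$ with fibre $A$ at infinity, trivialized with fibre $\Kc$ over $[1,\infty)$.
An asymptotic morphism is a deformation if and only if, for every sequence $t_n\to\infty$, the induced $*$-homomorphism $A\to\prod\Kc/\bigoplus\Kc$ is injective.
Hence this property can be tested on an essential ideal, and it passes to subalgebras and to matrix amplifications.
It is also preserved by adding any asymptotic morphism as a direct summand.

\begin{lemma}\label{rank}
Let $\beta$ be a deformation of a nuclear $C^*$-algebra $A$, and let $p\in M_n(A)$ be a nonzero projection.
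Then $\kappa(\beta)_*[p]>0$, and $pM_n(A)p$ is finite-dimensional.
\end{lemma}

\begin{proof}
The path $\beta_t(p)$ is asymptotic to a continuous path of compact projections, whose constant rank $r$ is $\kappa(\beta)_*[p]$.
Compressing by these projections and taking a limit along an ultrafilter, we embed $pM_n(A)p$ into $M_r(\CC)$.
\end{proof}

\subsection{Absorbing representations}
We call a representation \emph{ample} if it is an infinite multiple of a representation that has a nonzero null space.
For a representation $\pi$ on $\Hc$ we put $\pi_B:=\pi\otimes 1\colon A\to M(\Kc(\Hc)\otimes B)$.
The class in $KK(A,B)$ of a Cuntz pair $(\varphi,\psi)$ is denoted by $[\varphi,\psi]$.
We need three known results.
In each of them $\pi$ is a faithful ample representation of $A$.
\begin{enumerate}
\item[(V)] (Voiculescu; see \cite[\S 1.7]{BO08}.)
Every faithful unital representation of $A^+$ whose range contains no nonzero compact operator is approximately unitarily equivalent to $\pi^+$.
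\item[(K)] (Kasparov \cite{Ka80}; see \cite[\S 15.12]{Bl98}.)
Let $A$ be nuclear.
For every $*$-homomorphism $\varphi\colon A\to M(\Kc\otimes B)$, some unitary conjugate of $\varphi\oplus\pi_B$ agrees with $\pi_B$ modulo $\Kc\otimes B$.
The same is therefore true when $\varphi$ is any lift of a Busby map whose class in $\Ext(A,B)=KK^1(A,B)$ is zero.
\item[(DE)] (Dadarlat--Eilers \cite[Th. 3.8]{DE01}, together with (K).)
Let $A$ be nuclear and $[\varphi,\psi]=0$ in $KK(A,B)$.
Then there is a norm-continuous path of unitaries $(u_s)_{s\ge0}$ in $(M_2(\Kc\otimes B))^+$ with
$\Ad u_s\circ(\varphi\oplus\pi_B)\to\psi\oplus\pi_B$ pointwise in norm.
\end{enumerate}

The next lemma is a form of an argument of Spielberg \cite{Sp88} and of Brown and Dadarlat \cite[Prop. 2.5]{BD04}.

\begin{lemma}\label{perturb}
Let $E$ be nuclear, let $I$ be an ideal of $E$, and let $\partial\in KK^1(E/I,I)$ be the class of the corresponding extension.
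Let $\psi\colon I\to D$ be a $*$-homomorphism with $D\ne0$ and $\psi_*(\partial)=0$, and let $\pi$ be an ample representation of $E$ with kernel $I$.
Then there is a $*$-homomorphism $\Psi\colon E\to M(\Kc\otimes D)$ such that
$$\Ker\Psi=\Ker\psi\quad\text{and}\quad\Psi(a)-\pi_D(a)\in\Kc\otimes D\ \text{ for all }a\in E.$$
\end{lemma}

\begin{proof}
The ideal $I$ acts nondegenerately, by compact operators and with kernel $\Ker\psi$, on the countably generated Hilbert $D$-module $\overline{\psi(I)D}$.
Extend this action to $E$ and add the zero action on $\ell^2\otimes D$.
By the stabilization theorem we obtain $\Psi_0\colon E\to M(\Kc\otimes D)$ such that $\Psi_0(I)\subseteq\Kc\otimes D$ and $\Psi_0\vert_I$ has the same $KK$-class as $\psi$.
By naturality, the induced Busby map on $E/I$ has class $\psi_*(\partial)=0$.
By (K), we can take for $\Psi$ a unitary conjugate of $\Psi_0\oplus\pi_D$.
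\end{proof}

\subsection{Traces on compact ideals without projections}
An exact stably projectionless algebra with nonempty quasi-compact spectrum has a nonzero densely defined trace; see \cite[Th. 2.15]{Ro19}.
We need a trace that also vanishes on $K_0$.
For simple algebras, compare the appendix of \cite{EGLN20}.

\begin{lemma}\label{trace}
Let $J\ne0$ be a separable, exact, stably projectionless $C^*$-algebra with $\Prim(J)$ quasi-compact.
Then there are a full hereditary subalgebra $C\subseteq J$ and a tracial state $\tau$ on $C$ such that $\tau_*(K_0(C))=0$.
\end{lemma}

\begin{proof}
Let $a\in J$ be strictly positive.
By quasi-compactness we can rescale $a$ so that $c:=(a-4)_+$ is full in $J$.
Put $b:=(a-3)_+$ and $C:=\overline{bJb}$, and regard $C^+$ as a unital subalgebra of $J^+$.
If a continuous function $h$ is constant on $[3,\infty)$, then $h(a)$ acts on $C$ as that constant, so it commutes with $C^+$.

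We compute in the Cuntz semigroups $W(C^+)$ and $W(J^+)$ of positive matrices.
Let $f:=(a-1)_+-(a-2)_+$, $u:=[c]$ and $z:=[(1-a)_+]$.
Since $c$ is full, $[(a-\frac12)_+]\le Lu$ for some integer $L\ge1$.
The elements $f$ and $(1-a)_+$ are orthogonal, and $(1-a)_++(a-\frac12)_+$ is invertible.
Thus
\begin{equation}\label{complement}
[f]+z\le[1]\le z+Lu\quad\text{in }W(J^+).
\end{equation}

Let $\Gamma$ be the Grothendieck group of $W(C^+)$, preordered by the sum of its natural positive cone and the image of $K_0(C)$.
Then $[1]$ is an order unit, and the rank of the scalar part is a state.
We claim that some state $d$ satisfies $d(u)>0$.

Suppose not.
The maximum of $d(u)$ over all states is the infimum of the ratios $m/n$ with $nu\le m[1]$ in $\Gamma$ (see \cite[Prop. 4.7]{Go86}).
So there are integers $m\ge1$ and $n\ge mL+1$, an element $w\in W(C^+)$, and a projection $p\in M_l(C^+)$ with scalar part $q$, such that
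$$[q]+nu+w\le[p]+m[1]+w\quad\text{in }W(C^+).$$
Multiplication by $f$ preserves Cuntz comparison, because $f$ commutes with $C^+$.
As $fc=c$, we get
\begin{equation}\label{cut}
[qf]+nu+w'\le[pf]+m[f]+w'\quad\text{in }W(J^+),
\end{equation}
where $w'$ is dominated by a multiple of $[f]$.

Let $\theta$ be a continuous function equal to $0$ on $[0,2]$ and to $\pi/2$ on $[3,\infty)$, and let $U\in M_2(M_l(J^+))$ be the rotation by the angle $\theta(a)$.
Then $U$ commutes with $q\oplus qf$, since $f=1$ wherever $\theta\ne0$.
Moreover, $U$ conjugates $0\oplus(p-q)$ to $(p-q)\oplus0$.
Since $pf=qf+(p-q)$, it follows that $[q]+[pf]=[p]+[qf]$.
Adding $[q]$ to \eqref{cut} now gives
$$[q]+nu+w''\le[p]+m[f]+w'',$$
where $w'':=[qf]+w'\le r[f]$ for some integer $r$.
Iterate this inequality $j:=rL+1$ times and put $s:=jm+r$.
We obtain $j[q]+jnu\le j[p]+s[f]$, with $jn\ge sL+1$.
Hence, by \eqref{complement},
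$$j[q]+s[1]+u\le j[q]+jnu+sz\le j[p]+s[f]+sz\le j[p]+s[1].$$
In other words $Q\oplus c\precsim P$, where $P:=p^{\oplus j}\oplus1_s$ and $Q:=q^{\oplus j}\oplus1_s$.

For small $\delta>0$ we can therefore write $(1-\delta)Q\oplus(c-\delta)_+=x^*x$ with $x=(x_1\ x_2)=Px$ and $x_2\ne0$.
Then $P-(1-\delta)^{-1}x_1x_1^*$ is a projection, and it is nonzero because it fixes $x_2$.
Its scalar part is zero, since the scalar parts of $P$ and $Q$ have the same rank.
This contradicts the hypothesis on $J$ and proves the claim.

Let $d$ be a state with $d(u)>0$.
By \cite[Prop. 4.1]{Ro92}, the formula $\bar d(y):=\sup_{\delta>0}d([(y-\delta)_+])$ defines a lower semicontinuous dimension function on $C^+$.
By \cite[Th. II.2.2]{BH82} and \cite{Ha14}, it comes from a tracial state $\tau$.
This trace agrees with $d$ on projections, so it annihilates $K_0(C)$.
Finally $\bar d(b)\ge d(u)>0$, so the restriction of $\tau$ to $C$ is nonzero and can be normalized.
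\end{proof}

\section{Quasi-compact open sets and quasi-diagonality}\label{qd}

The first two lemmas of this section refer to the following data.

\begin{setting}\label{set}
Let $E$ be nuclear, let $F\subseteq E$ be finite and self-adjoint, and let $\eps>0$.
We call a representation $\pi$ of $E$ \emph{admissible} if there are finite-rank projections $P_k$, converging strongly to $1$, such that
$$\limsup_{k\to\infty}\|[P_k,\pi(a)]\|\le\eps\quad\text{for all }a\in F.$$
\end{setting}

Equivalently, for each $\delta>0$ and each finite set of vectors, some finite-rank projection fixes these vectors up to $\delta$ and commutes with $\pi(F)$ up to $\eps+\delta$.
Zero representations are admissible, and admissibility is preserved by countable direct sums and by approximate unitary equivalence.
Let $I(F,\eps)$ be the intersection of the kernels of all admissible representations.
Since $E$ is separable, it is the intersection of countably many of them.
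Hence, by (V), every ample representation with kernel $I(F,\eps)$ is admissible.
In particular, $E$ is quasi-diagonal if $I(F,\eps)=0$ for all $F$ and $\eps$.

The rotation along a quasicentral approximate unit in the next proof is borrowed from Voiculescu \cite{Vo91}.

\begin{lemma}\label{compact}
The ideal $I(F,\eps)$ is compact.
\end{lemma}

\begin{proof}
Let $I:=I(F,\eps)$ be the closed union of an increasing sequence of ideals $I_n$.
Choose representations $\pi_n$ of $E$ with kernel $I_n$, and a cpc section $\sigma\colon E/I\to E$.
For every $a\in E$ we have $\|\pi_n(\sigma(a+I)-a)\|\to0$.
Stinespring's theorem gives representations $\rho_n$ of $E$ that vanish on $I$, and isometries $V_n$, with $V_n^*\rho_n(a)V_n=\pi_n(\sigma(a+I))$.
After enlarging $\rho_n$, we may assume that it is ample with kernel $I$, hence admissible.
Expanding $x^*x$ for $x=\rho_n(a)V_n-V_n\pi_n(a)$ shows that $\|x\|\to0$.
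Fix $n$ so large that, with the index omitted,
\begin{equation}\label{intertwine}
\|\rho(a)V-V\pi(a)\|\le\eps/4\quad\text{for all }a\in F.
\end{equation}
We prove that $\pi\oplus\rho^{\oplus\infty}$ is admissible.
Its kernel is $I_n$, so this will give $I=I_n$.

Let finitely many vectors $\xi\in\Hc_\pi$ be given.
For a finite-rank positive contraction $e$ on $\Hc_\pi$, define an isometry $W\colon\Hc_\rho\to\Hc_\pi\oplus\Hc_\rho$ and finite-rank operators $\Delta(a)$ by
$$W:=\begin{pmatrix}e^{1/2}V^*\\ 1+V\bigl((1-e)^{1/2}-1\bigr)V^*\end{pmatrix},
\qquad\Delta(a):=(\pi\oplus\rho)(a)W-W\rho(a).$$
By \eqref{intertwine}, for $a\in F$,
$$\|\Delta(a)\|\le\tfrac34\eps+\|[e^{1/2},\pi(a)]\|+\|[(1-e)^{1/2},\pi(a)]\|.$$
Take $e$ far out in a quasicentral approximate unit.
Then $\|\Delta(a)\|\le\eps$ for $a\in F$, and $WV\xi$ is as close as we wish to $\xi\oplus0$ for each given $\xi$.

Let $P_k$ be projections that witness the admissibility of $\rho$, and put $P_k':=WP_kW^*$.
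Then
$$(1-P_k')(\pi\oplus\rho)(a)WP_k=W(1-P_k)\rho(a)P_k+(1-P_k')\Delta(a)P_k.$$
On the right, the first term tends to $0$ in the strong-$*$ topology, and the second tends in norm to the compact operator $(1-WW^*)\Delta(a)$.
The two terms are thus asymptotically orthogonal on both sides.
The upper limit of the norm of their sum is therefore the larger of the two upper limits, which is at most $\eps$.
Since $F=F^*$, we get $\limsup_k\|[P_k',(\pi\oplus\rho)(a)]\|\le\eps$ for $a\in F$.
Also $P_k'\to WW^*$ strongly, so $P'_k$ almost fixes the vectors $\xi\oplus0$ for large $k$.

Now consider finitely many vectors for $\pi\oplus\rho^{\oplus\infty}$.
We may assume that they are supported in $\Hc_\pi$ and the first $m$ copies of $\Hc_\rho$.
Use $P_k$ on these $m$ copies, $P'_k$ on the sum of $\Hc_\pi$ and the next copy, and $0$ elsewhere.
This proves admissibility.
\end{proof}

\begin{lemma}\label{nomap}
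Every $KK$-trivial $*$-homomorphism $\psi$ from $I(F,\eps)$ to a quasi-diagonal $C^*$-algebra $D$ is zero.
\end{lemma}

\begin{proof}
We may assume that $D\ne0$.
Let $\pi$ be an ample representation on $\Hc$ with kernel $I(F,\eps)$, let $P_k$ witness its admissibility, and let $\Psi$ be given by Lemma~\ref{perturb}.
Represent $D$ faithfully and nondegenerately on a space $\Hc'$ that carries finite-rank projections $Q_k\to1$ asymptotically commuting with $D$.
Then $\Psi$ becomes a representation on $\Hc\otimes\Hc'$.
The projections $P_k\otimes Q_k$ asymptotically commute with $\Kc(\Hc)\otimes D$, and $\|[P_k\otimes Q_k,\pi(a)\otimes1]\|\le\|[P_k,\pi(a)]\|$.
So $\Psi$ is admissible, and $I(F,\eps)\subseteq\Ker\Psi=\Ker\psi$.
\end{proof}

Let $\Tc_0$ be the kernel of the character of the Toeplitz algebra that sends the shift to $1$.
It is nuclear and $KK$-equivalent to $0$, and there is an exact sequence
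$$0\to\Kc\to\Tc_0\to C_0(\RR)\to0.$$

\begin{theorem}\label{toeplitz}
Let $A$ be nuclear.
Then $\Tc_0\otimes A$ is quasi-diagonal if and only if every nonzero compact ideal of $A$ has a nonzero $KK$-trivial $*$-homomorphism to a separable quasi-diagonal $C^*$-algebra.
\end{theorem}

\begin{proof}
The embedding $A\to\Kc\otimes A\subseteq\Tc_0\otimes A$ given by a rank-one projection is $KK$-trivial, and so are its restrictions.
This proves necessity.

Conversely, consider Setting~\ref{set} for $E=\Tc_0\otimes A$.
By Lemma~\ref{compact}, the image of $I(F,\eps)$ in $C_0(\RR)\otimes A$ corresponds to a quasi-compact open subset of $\RR\times\Prim(A)$.
The projection to $\RR$ is continuous and open, so this subset is empty.
Hence $I(F,\eps)=\Kc\otimes J$ for a compact ideal $J$ of $A$.
If $J\ne0$, the hypothesis provides a map $\psi$ on $J$ for which $\id_\Kc\otimes\psi$ contradicts Lemma~\ref{nomap}.
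Thus $I(F,\eps)=0$ for all $F$ and $\eps$.
\end{proof}

\section{Classification of deformations}\label{classif}

Throughout this section $A\ne0$ is nuclear and has no nonzero projections, and $\beta_t\colon A\to\Kc(\Hc)$ is a cpc deformation.
For unital $B$, let $\beta_B\in[[A,\Kc\otimes B]]$ be the class of $\beta_t\otimes1$.
Our aim is the following result.

\begin{theorem}\label{stable}
For every unital $B$, the map $\kappa$ restricts to a bijection
$$\beta_B+[[A,\Kc\otimes B]]\to KK(A,B).$$
In particular, $\kappa$ is surjective and identifies $KK(A,B)$ with the Grothendieck group of $[[A,\Kc\otimes B]]$.
\end{theorem}

We first draw the consequence that we need most.

\begin{corollary}\label{bijection}
The map $\kappa\colon\Def(A)\to K^0(A)$ is bijective.
\end{corollary}

\begin{proof}
It is surjective because $\beta_\CC+[[A,\Kc]]\subseteq\Def(A)$.
Let $x,y\in\Def(A)$ with $\kappa(x)=\kappa(y)$, and choose $z$ with $\kappa(z)=-\kappa(x)$.
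Theorem~\ref{stable}, applied to a deformation in the class $x$, gives $x+(y+z)=x+0$.
By symmetry $x+y+z=y$, so $x=y$.
\end{proof}

The proof of Theorem~\ref{stable} rests on a continuous version of Glimm's lemma.

\begin{proposition}\label{glimm}
Let $\pi$ be a faithful ample representation of $A$.
There is a bounded norm-continuous path of operators $V_t\colon\Hc_\pi\to\Hc$ such that, in the strong operator topology,
\begin{equation}\label{strong}
V_t^*V_t\to1\quad\text{and}\quad\beta_t(a)V_t-V_t\pi(a)\to0\quad\text{for all }a\in A.
\end{equation}
Consequently, $\pi(a)+k\mapsto\beta_t(a)+V_tkV_t^*$ is a deformation of $\pi(A)+\Kc(\Hc_\pi)$.
\end{proposition}

\begin{proof}
We extend $\beta_t$ and $\pi$ unitally to $A^+$ without changing the notation.
Fix a finite set $F\subseteq A^+$, a finite-rank projection $P$ on $\Hc_\pi$, a number $\eps>0$ and an integer $d$.
We claim that the following holds for all sufficiently large $t$.

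$(*)$ For every projection $Q$ on $\Hc$ of rank at most $d$ there is $V\colon\Hc_\pi\to\Hc$ with
$$V^*V=P,\qquad\|QV\|<\eps,\qquad\|V^*\beta_t(a)V-P\pi(a)P\|<\eps\quad(a\in F).$$

Otherwise take counterexamples $(t_n,Q_n)$ with $t_n\to\infty$.
On a Hilbert space ultrapower of $\Hc$, the maps $\beta_{t_n}$ define a unital representation $\rho$ of $A^+$, and the $Q_n$ define a projection $Q$ of rank at most $d$.
Restrict $\rho$ to a separable invariant subspace that contains the range of $Q$ and on which $A$ acts faithfully.
Since $A$ has no nonzero projections, it is essential in $A^+$, so $\rho$ is faithful.
For the same reason the range of $\rho$ contains no nonzero compact operator.
By (V), there is a unitary $U$ with $\|U^*\rho(a)U-\pi^{\oplus\infty}(a)\|<\eps$ for $a\in F$.
The restriction of $U$ to the $j$th copy of $P\Hc_\pi$ satisfies the conditions in $(*)$ for $\rho$ and $Q$, if $j$ is large.
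Representing it by a sequence of isometries $P\Hc_\pi\to\Hc$ gives a contradiction, and the claim follows.

Choose finite-rank projections $P_i\uparrow1$ on $\Hc_\pi$, and increasing finite self-adjoint sets $F_i\ni1$ with dense union in the unit ball of $A^+$.
Choose $T_i\uparrow\infty$ so that $(*)$ holds for $t\ge T_i$ with the data $F_i$, $P_i$, $\eps=1/i$ and $d=|F_i|\rank P_i$.
Subdivide each interval $[T_i,T_{i+1}]$ so finely that, for $a\in F_{i+1}$, the path $\beta_t(a)$ varies by less than $1/(i+1)$ on every subinterval.
Let $t_0<t_1<\cdots$ be all the division points.

We choose operators $X_j$ inductively.
If $T_i\le t_j<T_{i+1}$, let $X_j$ be given by $(*)$ at time $t_j$ for the $i$th data, where $Q$ projects onto the span of $\beta_{t_j}(F_i)X_{j-1}\Hc_\pi$ and $X_{-1}:=0$.
Then $\|X_j^*\beta_{t_j}(a)X_{j-1}\|<1/i$ for $a\in F_i$.
For $t=(1-s)t_{j-1}+st_j$ with $s\in[0,1]$, put
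$$V_t:=\sqrt{1-s}\,X_{j-1}+\sqrt s\,X_j,$$
and put $V_t:=X_0$ for $t\le t_0$.
The cross terms in $V_t^*\beta_t(a)V_t$ tend to $0$ in norm, so $V_t^*\beta_t(a)V_t\to\pi(a)$ strongly for all $a\in A^+$.
Taking $a=1$, and then expanding $\|(\beta_t(a)V_t-V_t\pi(a))\xi\|^2$, we obtain \eqref{strong}.

The limits in \eqref{strong} hold in norm after multiplication on the right by a compact operator.
Hence the last formula in the statement defines an asymptotic morphism.
It is a deformation on the essential ideal $\Kc(\Hc_\pi)$, and therefore on the whole algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
We may assume that $B\ne0$.
Let $\pi$ be a faithful ample representation of $A$, and let $\Pi:=\pi\oplus\pi\oplus0$ act on $\Hc_1\oplus\Hc_2\oplus\Hc_3$, with $\Hc_3$ infinite-dimensional.
Apply Proposition~\ref{glimm} to $\pi\oplus\pi$, and put $W_t:=(V_t\oplus1_{\Hc_3})\otimes1_B$.
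On the $C^*$-algebra
$$E:=\Pi_B(A)+\Kc(\Hc_1\oplus\Hc_2\oplus\Hc_3)\otimes B$$
define
$$R_t(\Pi_B(a)+k):=(\beta_t(a)\oplus0)\otimes1+W_tkW_t^*\in\Kc(\Hc\oplus\Hc_3)\otimes B.$$
These maps are linear and uniformly bounded, and they form an asymptotic morphism by \eqref{strong}.
They restrict to the identity on the corner $\Kc(\Hc_3)\otimes B$.

Put $\omega:=(\pi\oplus0)_B$, acting on $(\Hc_2\oplus\Hc_3)\otimes B$.
By a \emph{perturbation} we mean a $*$-homomorphism $\varphi$ on $A$ that agrees with $\omega$ modulo $\Kc(\Hc_2\oplus\Hc_3)\otimes B$.
Then $\pi_B\oplus\varphi$ maps $A$ into $E$, and we set
$$\Theta(\varphi):=[[R\circ(\pi_B\oplus\varphi)]]\in[[A,\Kc\otimes B]].$$

\emph{Step 1: $\kappa(\Theta(\varphi))=\kappa(\beta_B)+[\varphi,\omega]$.}
If $\iota\colon\Kc\otimes B\to E$ is the inclusion, then $[\pi_B\oplus\varphi]=[\Pi_B]+\iota_*[\varphi,\omega]$ in $KK(A,E)$.
Compose with $R$ in $E$-theory.
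The map $R\circ\Pi_B$ represents $\beta_B$, and $R\circ\iota$ represents the identity class of $B$.

\emph{Step 2: every $x\in KK(A,B)$ equals $[\varphi,\omega]$ for some perturbation $\varphi$.}
Write $x=[\psi_+,\psi_-]$, and add $(\psi_+\oplus\psi_-)^{\oplus\infty}\oplus\omega$ to both entries.
They become unitarily equivalent, so $x=[\Ad U\circ\gamma,\gamma]$ for a unitary multiplier $U$.
By (K), after a simultaneous conjugation we may assume that $\gamma$ is a perturbation.
Then $\varphi:=\Ad U\circ\omega$ is a perturbation as well, and
$$x=[\Ad U\circ\gamma,\Ad U\circ\omega]+[\varphi,\omega]+[\omega,\gamma]=[\varphi,\omega].$$

\emph{Step 3: if $[\varphi,\omega]=[\varphi',\omega]$, then $\Theta(\varphi)=\Theta(\varphi')$.}
By (DE), there is a unitary $u_0\in E^+$ such that $\Ad u_0\circ(\pi_B\oplus\varphi)$ and $\pi_B\oplus\varphi'$ are homotopic as $*$-homomorphisms $A\to E$.
Since $u_0\oplus u_0^*$ is connected to $1$, the maps $\pi_B\oplus\varphi$ and $\pi_B\oplus\varphi'$ are homotopic in $M_2(E)$.
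Now apply $\id_{M_2}\otimes R$.

\emph{Step 4: for every asymptotic morphism $\alpha_s\colon A\to\Kc(\Hc_3)\otimes B$ there is a perturbation $\varphi$ with $\Theta(\varphi)=\beta_B+[[\alpha]]$.}
Let $B':=C_0([1,\infty),B)$.
Then $\alpha$ is a lift of a Busby map $A\to M(\Kc\otimes B')/(\Kc\otimes B')$, whose class is zero because $B'$ is contractible.
By (K), the map $\pi_{B'}\oplus\alpha$ agrees with a $*$-homomorphism modulo $\Kc\otimes B'$.
Evaluating that $*$-homomorphism at $s$, we obtain perturbations $\varphi_s$ such that
$$s\mapsto\varphi_s(a)-\pi_B(a)\oplus\alpha_s(a)$$
is norm-continuous and vanishes at infinity for each $a\in A$.

Put $G_{t,s}:=R_t\circ(\pi_B\oplus\varphi_s)$.
As $t\to\infty$, these maps are asymptotically multiplicative, uniformly for $s$ in bounded intervals.
Since $A$ is separable, there is a continuous function $r(t)\ge1$, tending to infinity so slowly that this remains true uniformly for $s\in[1,r(t)]$.
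Hence $(G_{t,1})_t$ is homotopic to $(G_{t,r(t)})_t$.
The latter is asymptotic to $(\beta_t\otimes1)\oplus\alpha_{r(t)}$, and reparametrization does not change the class of $\alpha$.
Thus $\varphi:=\varphi_1$ has the required property.

By Steps 1 and 2, $\kappa$ is surjective, and so is its restriction to $\beta_B+[[A,\Kc\otimes B]]$.
By Steps 4, 1 and 3, that restriction is injective.
\end{proof}

\section{$K$-homology of stably projectionless $C^*$-algebras}\label{existence}

This section contains the main result, Theorem~\ref{main}.
Two more lemmas are needed.
The first one cuts down a stable uniqueness theorem by quasi-diagonalizing projections, a device from \cite{DE02}.

\begin{lemma}\label{contractible}
If $D$ is nuclear and quasi-diagonal and $KK(D,D)=0$, then $D$ has a deformation.
\end{lemma}

\begin{proof}
Let $\pi$ be a faithful ample representation of $D$ on $\Hc$.
Choose nonzero finite-rank projections $P_n\uparrow1$ that asymptotically commute with $\pi(D)$, and put $r_n:=\rank P_n$.
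The compressions $\eta_n\colon D\to M_{r_n}$ of $\pi$ are cpc, asymptotically multiplicative and asymptotically isometric.
We write $k\eta_n$ for the direct sum of $k$ copies of $\eta_n$, and regard such sums as $\Kc$-valued maps by adding a zero summand.

Let $F\subseteq D$ be finite and $\eps>0$.
We claim that, for all sufficiently large $n$ and $n'$,
\begin{equation}\label{absorb}
\eta_{n'}\oplus r_{n'}\eta_n\ \text{ and }\ r_{n'}\eta_n\ \text{ are unitarily equivalent up to $\eps$ on $F$.}
\end{equation}
Let $e$ be a rank-one projection on $\Hc$.
Applying (DE) to the pair $(e\otimes\id_D,0)$, we find a unitary $u\in1+\Kc(\Hc\oplus\Hc)\otimes D$ with
$$\bigl\|u\bigl((e\otimes a)\oplus(\pi(a)\otimes1)\bigr)u^*-0\oplus(\pi(a)\otimes1)\bigr\|<\eps\quad(a\in F).$$
We may assume that $u-1\in\Bc(\Lc)\otimes D$, where $\Lc=P_m\Hc\oplus P_m\Hc$ for some $m$.
The unital cpc maps $\id\otimes\eta_{n'}^+$ on $\Bc(\Hc\oplus\Hc)\otimes D^+$ are asymptotically multiplicative.
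So, for all large $n'$, there is a unitary $w\in1+\Bc(\Lc)\otimes M_{r_{n'}}$ with
$$\bigl\|w\bigl((e\otimes\eta_{n'}(a))\oplus(\pi(a)\otimes1_{r_{n'}})\bigr)w^*-0\oplus(\pi(a)\otimes1_{r_{n'}})\bigr\|<\eps\quad(a\in F).$$
For $n\ge m$ the projection $(1\oplus P_n)\otimes1$ commutes with $w$, and compressing by it gives \eqref{absorb}.

Now let $F_n$ be finite sets that increase to a dense subset of $D$, and let $\eps_n\to0$.
If both sequences vary slowly enough, then for all large $n$ the relation \eqref{absorb} holds with $(F_n,\eps_n)$ for the two pairs of indices $(n,n+1)$ and $(n+1,n)$.
Put $\sigma_n:=r_{n+1}\eta_n$ and consider the finite sequence
$$\sigma_n,\quad\sigma_n\oplus\eta_{n+1},\quad\dots,\quad\sigma_n\oplus\sigma_{n+1},\quad\dots,\quad\eta_n\oplus\sigma_{n+1},\quad\sigma_{n+1},$$
in which copies of $\eta_{n+1}$ are first added one at a time, and copies of $\eta_n$ are then removed one at a time.
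Since $\sigma_n=r_{n+1}\eta_n$ and $\sigma_{n+1}$ contains $r_n\eta_{n+1}$, consecutive terms are unitarily equivalent up to $\eps_n$ on $F_n$.
Join each term to the next by a norm-continuous path of unitary conjugates, followed by a line segment.

This gives a path of cpc maps $\sigma_t$, $n\le t\le n+1$.
On $F_n$, each $\sigma_t$ is within $\eps_n$ of a unitary conjugate of some $i\eta_n\oplus j\eta_{n+1}$ with $i+j>0$.
Therefore $(\sigma_t)$, extended constantly to small $t$, is asymptotically multiplicative and asymptotically isometric.
\end{proof}

\begin{lemma}\label{af}
Let $J\ne0$ be separable, nuclear and stably projectionless, with $\Prim(J)$ quasi-compact.
If all quotients of $J$ satisfy the UCT, then $J$ has a nonzero $KK$-trivial $*$-homomorphism to an AF-algebra.
\end{lemma}

\begin{proof}
Take $C$ and $\tau$ as in Lemma~\ref{trace}, and let $C_\tau$ be the quotient of $C$ on which $\tau$ is faithful.
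By Brown's theorem $\Kc\otimes J\cong\Kc\otimes C$, so $C$ and $C_\tau$ satisfy the UCT.
Schafhauser's theorem \cite[Th. A]{Sch20} states that a separable exact algebra with the UCT and a faithful amenable trace has a trace-preserving embedding into a simple unital AF-algebra $D_0$ with a unique trace.
It applies to $C_\tau$, because traces on nuclear algebras are amenable.

Let $\Lambda\subseteq\RR$ be the rational span of the values of the trace on $K_0(D_0)$, and let $D$ be the unital AF-algebra with ordered $K_0$-group $\Lambda$ and order unit $1$.
The trace map $K_0(D_0)\to\Lambda$ is induced by a unital $*$-homomorphism $D_0\to D$, which is injective since $D_0$ is simple.
The composite $\psi\colon C\to D$ is nonzero and induces zero on $K_0$.
As $K_0(D)$ is divisible and $K_1(D)=0$, the UCT gives $KK(C,D)=\Hom(K_0(C),\Lambda)$.
So $\psi$ is $KK$-trivial.
Finally, restrict $\id_\Kc\otimes\psi$ to the full corner $J$ of $\Kc\otimes J\cong\Kc\otimes C$.
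\end{proof}

\begin{theorem}\label{main}
For a separable nuclear $C^*$-algebra $A$, the following assertions are equivalent.
\begin{enumerate}[\rm (i)]
\item\label{m1} The map $\kappa\colon\Def(A)\to K^0(A)$ is bijective.
\item\label{m2} There is a deformation $\beta$ of $A$ with $\kappa(\beta)=0$.
\item\label{m3} The algebra $\Tc_0\otimes A$ is quasi-diagonal.
\item\label{m4} Every nonzero compact ideal of $A$ has a nonzero $KK$-trivial $*$-homomorphism to a separable quasi-diagonal $C^*$-algebra.
\end{enumerate}
They imply that $\kappa\colon[[A,\Kc\otimes B]]\to KK(A,B)$ is surjective for every separable unital $B$, and that
\begin{enumerate}
\item[\rm (v)] $A$ is stably projectionless.
\end{enumerate}
If all quotients of compact ideals of $A$ satisfy the UCT, then {\rm (i)--(v)} are equivalent.
\end{theorem}

\begin{proof}
We may assume that $A\ne0$.
Clearly \eqref{m1} implies \eqref{m2}.
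If \eqref{m2} holds, then (v) holds by Lemma~\ref{rank}.
Section~\ref{classif} therefore applies, and gives \eqref{m1} and the surjectivity for unital $B$.
The equivalence of \eqref{m3} and \eqref{m4} is Theorem~\ref{toeplitz}.

\eqref{m3}$\implies$\eqref{m2}:
By Lemma~\ref{contractible}, the algebra $\Tc_0\otimes A$ has a deformation.
Its restriction to $A\subseteq\Kc\otimes A$ is a deformation whose class is pulled back from $K^0(\Tc_0\otimes A)=0$.

\eqref{m2}$\implies$\eqref{m3}:
Take $\beta$ to be cpc.
Let $E_n$ be the $C^*$-algebra of bounded continuous functions $f\colon[n,\infty)\to\Kc$ such that $\|f(t)-\beta_t(a)\|\to0$ for some $a\in A$.
The element $a=:q(f)$ is unique, and $q\colon E_n\to A$ is a surjection with kernel $C_0([n,\infty),\Kc)$.
So $E_n$ is separable and nuclear.
Each evaluation $\ev_s\colon E_n\to\Kc$ is homotopic to the asymptotic morphism $(\ev_t)_t$, which is asymptotic to $\beta\circ q$.
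Thus the evaluations are $KK$-trivial.
They separate the points of $E_n$, so $\Tc_0\otimes E_n$ is quasi-diagonal by Theorem~\ref{toeplitz}.

The formula $\sigma_n(a)(t):=\beta_t(a)$ defines cpc sections $\sigma_n\colon A\to E_n$ of $q$.
The cpc maps $\id\otimes\sigma_n\colon\Tc_0\otimes A\to\Tc_0\otimes E_n$ are isometric and asymptotically multiplicative.
Hence $\Tc_0\otimes A$ is quasi-diagonal, by the characterization in \cite[Th. 1]{Vo91}.

Finally, under the UCT hypothesis, (v) implies \eqref{m4} by Lemma~\ref{af}.
\end{proof}

\begin{remark}
We do not know whether the UCT hypothesis can be dropped from the last assertion.
Dropping it would show that every separable, nuclear, stably projectionless $C^*$-algebra is quasi-diagonal, which is a case of \cite[Question 7.3.1]{BK97}.
For groups, no such hypothesis is needed.
\end{remark}

\begin{corollary}\label{groups}
Let $G$ be a countable amenable group.
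Then
$$\kappa\colon\Def(I(G))\to K^0(I(G))$$
is bijective if and only if $G$ is torsion-free.
In that case $\kappa\colon[[I(G),\Kc]]\to K^0(I(G))$ is surjective, and it is injective if and only if $I(G)$ is connective.
\end{corollary}

\begin{proof}
A nontrivial finite subgroup $H$ gives the nonzero projection $1-|H|^{-1}\sum_{h\in H}h$ in $I(G)$, and then Theorem~\ref{main}\eqref{m1} fails.

Let $G$ be torsion-free.
By \cite{HK01}, the assembly map $K_0(BG)\to K_0(C^*(G))$ is surjective.
On its range, the canonical trace and the trivial representation induce the same map, by Atiyah's $L^2$-index theorem (see \cite[\S 6.3]{Va02}).
So the canonical trace vanishes on $K_0(I(G))$.
By \cite[Th. B]{Sch20}, there is a trace-preserving embedding of $C^*(G)$ into the universal UHF-algebra $\Qc$.
Its restriction to $I(G)$ induces the zero map into $K_0(\Qc)=\QQ$.
Since $I(G)$ satisfies the UCT by \cite{Tu99}, this restriction is $KK$-trivial.
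Hence Theorem~\ref{main}\eqref{m4} holds, and we get the bijectivity and the surjectivity.

If $\kappa$ is injective on $[[I(G),\Kc]]$, then a deformation with trivial class is homotopic to zero.
The homotopy embeds $I(G)$ into $\prod C_0([0,1),\Kc)/\bigoplus C_0([0,1),\Kc)$, and this embedding has a cpc lift by nuclearity.
Thus $I(G)$ is connective in the sense of \cite[Def. 2.1]{DP17b}, which by \cite{Ga20} agrees with the definition in the Introduction.
The converse is \cite[Th. 3.1]{DP17a}.
\end{proof}

The equivalence of Dadarlat's conjecture with connectivity was proved in \cite[\S 3]{DP17b} for residually finite groups with $K_1(BG)$ finitely generated.

\begin{example}[The Hantzsche--Wendt group]
This is the fundamental group $G$ of a closed orientable flat $3$-manifold with $H_1=(\ZZ/4)^2$ and $H_2=0$.
Hence $K_0(I(G))=0$ and $K_1(I(G))=\ZZ\oplus(\ZZ/4)^2$, and the UCT gives $K^0(I(G))=(\ZZ/4)^2$.
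So the counterexample of \cite{DP17b} has exactly sixteen homotopy classes of deformations, none of which is the class of the zero map.
\end{example}

\begin{example}[Simple algebras]
Let $A$ be simple, separable, nuclear and stably projectionless, and assume that it satisfies the UCT.
Then $\Prim(A)$ is a point, so $A$ is not connective.
Nevertheless $\Def(A)\cong K^0(A)$ by Theorem~\ref{main}.
For instance, the Razak--Jacelon algebra has a deformation to $\Kc$, which is unique up to homotopy.
\end{example}

\section{On deformations of $C^*$-algebras with projections}\label{general}

Lemma~\ref{rank} gives two necessary conditions for the existence of a deformation.
We now show that they are also sufficient.

\begin{theorem}\label{withproj}
Let $A$ be a separable nuclear $C^*$-algebra all of whose quotients satisfy the UCT.
Then $A$ has a deformation if and only if the following conditions hold.
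\begin{enumerate}[\rm (a)]
\item\label{ca} For every projection $p\in\Kc\otimes A$, the algebra $p(\Kc\otimes A)p$ is finite-dimensional.
\item\label{cb} There is a homomorphism $h\colon K_0(A)\to\ZZ$ with $h([p])>0$ for every nonzero projection $p\in\Kc\otimes A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{rank}, so assume \eqref{ca} and \eqref{cb}.
Let $\Kc\otimes S$ be the ideal of $\Kc\otimes A$ generated by all projections.
By \eqref{ca}, $S$ is a countable direct sum of elementary algebras $S_i$, so its elements have countable spectra.
A projection in $M_n(A/S)$ lifts to a self-adjoint element $y$ with $y-y^2\in M_n(S)$.
Then $y$ has countable spectrum, and by functional calculus it can be replaced by a projection, which must lie in $M_n(S)$.
Thus $A/S$ is stably projectionless.

Let $\pi$ be an ample representation of $A$ with kernel $S$.
We claim that $\pi(A)+\Kc$ has a deformation.
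This is clear if $S=A$.
Otherwise, note that all subquotients of $A$ satisfy the UCT, by the two-out-of-three property.
So $A/S$ has a deformation by Theorem~\ref{main}, and the claim follows from Proposition~\ref{glimm}.

By the UCT, $h$ is induced by a class $x\in K^0(A)$.
Let $m_i>0$ be the value of $h$ on a minimal projection of $S_i$, and let $\psi\colon S\to\Kc$ be an embedding of multiplicity $m_i$ on $S_i$.
Since $K^0(S)=\Hom(K_0(S),\ZZ)$, the class of $\psi$ is the restriction of $x$ to $S$.
The inclusion $S\to A$ annihilates the class $\partial\in KK^1(A/S,S)$ of the extension, so $\psi_*(\partial)=0$.
Replacing $\psi$ by the corresponding representation, we may apply the proof of Lemma~\ref{perturb} with scalar coefficients.
Explicitly, $\psi$ extends to a representation $\Psi_0$ of $A$, whose Busby map on $A/S$ has class $\psi_*(\partial)=0$.
By (K), a unitary conjugate of $\Psi_0\oplus\pi$ takes values in $\pi(A)+\Kc$.
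It is injective because $\psi$ is, so $A$ inherits a deformation from $\pi(A)+\Kc$.
\end{proof}

\begin{example}[Commutative algebras]
Let $X$ be a second countable, locally compact Hausdorff space.
For $A=C_0(X)$, condition \eqref{ca} says that every compact open subset of $X$ is finite.
In that case the virtual rank of a class in $K_0(A)$ is a finitely supported function on $X$, and its sum defines a homomorphism as in \eqref{cb}.
Hence $C_0(X)$ has a deformation if and only if every compact open subset of $X$ is finite.
In general \eqref{cb} does not follow from \eqref{ca}, as the algebra $\Tc_0$ shows.
\end{example}

\end{document}
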